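\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\QED}{\begin{flushright}Q.E.D.\end{flushright}}

\begin{document}

\title{A short proof of exponentially long stability times for the
Klein--Gordon lattice in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Carati and
Maiocchi that the Klein--Gordon chain, at small coupling and low
temperature, has an adiabatic invariant uniformly in the number of
particles. The invariant is read off from the logarithm of the flow over
one unperturbed period. Its time derivative and its variance are then
estimated by integration by parts in the Gibbs measure. No homological
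equation is solved, and no decay of spatial correlations is needed. The
exponent in the stretched exponential improves from $1/4$ to $1/2$.
\end{abstract}

\section{Introduction}

The classical stability estimates of Hamiltonian perturbation theory
become empty when the number $N$ of degrees of freedom grows at fixed
temperature. For lattices, bounds independent of $N$ can be obtained at
bounded total energy (see \cite{BG93}), but an energy proportional to $N$
calls for a weaker notion of smallness than the supremum norm. Following
Carati \cite{Car}, one can use the $L^2$ norm of the Gibbs measure
\begin{equation}\label{gibbs}
\mu(\dif x):=\frac{e^{-\beta H(x)}\,\dif x}{\int e^{-\beta H(y)}\,\dif y}\ ,
\end{equation}
where $H$ is the Hamiltonian and $\beta$ the inverse temperature.

In this setting Carati and Maiocchi \cite{CM} proved that the Klein--Gordon
chain with coupling $\eps$ has an observable which is almost conserved up
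to times $\exp[c(\eps+\beta^{-1})^{-1/4}]$, whatever the value of $N$.
Their proof combines the nonlinear recursion of Giorgilli and Galgani
\cite{GG}, bounds on the marginal densities of $\mu$, and a theorem on the
decay of spatial correlations obtained by the method of Dobrushin and
Pechersky. Giorgilli, Paleari and Penati \cite{GPP} gave a different proof
of a closely related result for the periodic chain. They reach times
$\beta^{c/\sqrt\eps}$ for $\beta\gtrsim\eps^{-3}$, and $\exp(c\beta^{1/3})$
for $\eps\lesssim\beta^{-2/3}$. They use the same recursion, after
normalizing the quadratic part, and establish the decay of correlations by
a cancellation argument. Huveneers and Lukkarinen \cite{HL} construct the
corresponding dressed phonon number at a fixed order, again by a normal
form. For the Fermi--Pasta--Ulam chain see the survey \cite{BCM}.

Here we prove the theorem of \cite{CM}, with exponent $1/2$, without normal
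forms and without decay of correlations. The argument rests on two
observations.

The first is that the flow over one unperturbed period is close to the
identity, so that its formal logarithm is a Hamiltonian vector field which
preserves $H$. The Taylor coefficients of this field are explicit linear
combinations of those of the flow, and can be bounded directly. The
interpolation of a symplectic map by a flow is classical (see
\cite{Nei,BG94}). Its computation by Lagrange interpolation of the
iterates is the discrete averaging of Gelfreich and Vieiro
\cite{GV18,GV24}, and the same logarithm underlies the Floquet--Magnus
approach to driven spin systems \cite{KMS}.

The second is that the \emph{square} of the $L^2$ norm of a time derivative
is the mean of a Poisson bracket. This is a case of the classical KMS
identity (see \cite{Mer,GaV}). The bracket in question is a sum of $O(N)$
terms rather than $O(N^2)$, so the triangle inequality already gives the
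right dependence on $N$. For the lower bound on the variance we test
against $\sum_i p_ip_{i+1}$, a function whose role was recognized in
\cite{CM}. The contribution of the present paper is this way of combining
the ingredients; none of the works just quoted is needed to follow the
proof.

The result is stated in Section~\ref{s:result}, and Section~\ref{s:scheme}
reduces it to two estimates. The invariant is constructed in
Section~\ref{s:construction}, and the two estimates are proved in
Sections~\ref{s:derivative} and~\ref{s:variance}. Section~\ref{s:relax}
deals with the time evolution, and Section~\ref{s:conclusions} contains
some final comments.

\section{Stability estimate for the Klein--Gordon chain}\label{s:result}

The model of \cite{CM} is the Hamiltonian on $\mathbb R^{2N}$
\begin{equation}\label{ham}
H:=\omega\sum_{i=1}^N\frac{p_i^2+q_i^2}{2}
+\frac{\eps}{\omega}\sum_{i=1}^{N-1}q_iq_{i+1}
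+\sum_{i=1}^N\frac{q_i^4}{4\omega^2}\ ,\qquad \omega:=\sqrt{1+2\eps}\ ,
\end{equation}
with $\eps>0$. Our convention for the Poisson bracket is
$[f,g]:=\sum_i(\partial_{q_i}f\,\partial_{p_i}g
-\partial_{p_i}f\,\partial_{q_i}g)$, so that $\dot f=[f,H]$. We write
$\langle X\rangle$, $\|X\|$ and $\sigma_X^2$ for the mean, the $L^2$ norm
and the variance of $X$ with respect to (\ref{gibbs}). Two variables are
\emph{uncorrelated} if their covariance vanishes. We also use the distance
of $X$ from the functions of the energy,
$$
d_X:=\inf\left\{\|X-g(H)\|\ :\ g(H)\in L^2(\mu)\right\}\ .
$$
Taking $g$ constant shows that $d_X\le\sigma_X$. Finally, a polynomial has
\emph{range} at most $r$ if two sites occurring in the same monomial are
never more than $r$ apart.

\begin{theorem}[Adiabatic invariant]\label{main}
There are constants $\eps^*,\kappa>0$ with the following property. For all
$N\ge2$, $\eps<\eps^*$ and $\beta>\eps^{-1}$ there is a real polynomial
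$\bar X$, uncorrelated with $H$, such that $d_{\bar X}>0$ and
\begin{equation}\label{thesis}
\frac{\|[\bar X,H]\|}{\sigma_{\bar X}}\le
\frac{\|[\bar X,H]\|}{d_{\bar X}}\le
\exp\left[-\left(\frac1{\kappa(\eps+\beta^{-1})}\right)^{1/2}\right]
=:\frac1{\bar t}\ .
\end{equation}
Its degree is at most $2\eps^{-1/2}+2$ and its range at most $\eps^{-1/2}$.
\end{theorem}

\head{Remark.} Theorem~1 of \cite{CM} is the bound on the first ratio in
(\ref{thesis}) with $1/4$ in place of $1/2$. It follows on decreasing
$\eps^*$ so that $2\kappa\eps^*\le1$. Taken literally, that statement is
also satisfied by $H^2-cH$ for a suitable $c$, which settles the case
$N=1$. Its real content is that the invariant is a sum of local terms and
is not a function of $H$, and for this reason we have included the range
and $d_{\bar X}$ in Theorem~\ref{main}.

\medskip
As in \cite{CM}, the number $\bar t$ is a stability time. Let $\bar X_t$ be
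the composition of $\bar X$ with the flow of $H$ at time $t$.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem~\ref{main}, for all $t$ and all $\eta>0$,
$$
\mu\left(|\bar X_t-\bar X|\ge\eta\,\sigma_{\bar X}\right)
\le\frac1{\eta^2}\left(\frac t{\bar t}\right)^2 ,\qquad
\frac{\langle\bar X_t\bar X\rangle-\langle\bar X\rangle^2}
{\sigma^2_{\bar X}}\ge1-\frac12\left(\frac t{\bar t}\right)^2 .
$$
\end{corollary}

\section{Scheme of the proof of Theorem~\ref{main}}\label{s:scheme}

We multiply all coordinates by $\sqrt{\beta\omega}$ and keep their names.
Then $h:=\beta H$ becomes $h=h_0+V$, with
\begin{equation}\label{scaled}
h_0:=\sum_{i=1}^N\frac{p_i^2+q_i^2}2\ ,\qquad
V:=a\sum_{i=1}^{N-1}q_iq_{i+1}+\frac b4\sum_{i=1}^Nq_i^4\ ,
\end{equation}
where $a:=\eps/\omega^2$ and $b:=1/(\beta\omega^4)$. The density of $\mu$
is proportional to $e^{-h}$, so the $p_i$ are standard Gaussian variables,
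independent of each other and of $q$. The old bracket $[f,H]$ equals
$\omega[f,h]$ in the new variables, which we use from now on. Taking
$\eps^*\le1/4$ and using $\beta>\eps^{-1}$, we have throughout
$$
0<b\le a\le\eps\le1/4\ .
$$

In Section~\ref{s:construction} we construct real polynomials $X_n$,
$n\ge1$, of degree at most $2n+2$ and range at most $n$. We then prove
(Lemmas~\ref{l:derivative} and~\ref{l:variance}) that there are absolute
constants $c_0\in(0,1)$ and $C_1,a^*>0$ such that
\begin{equation}\label{two}
\|[X_n,h]\|\le C_1\,a\sqrt N\,2^{-n}\ ,\qquad
d_{X_n}\ge\frac{a\sqrt N}6\ ,
\end{equation}
whenever $an^2\le c_0$ and $a\le a^*$.

Theorem~\ref{main} follows at once. Let $\eps^*\le\min\{c_0,a^*\}$ and
$n:=\lfloor\sqrt{c_0/\eps}\rfloor$, so that (\ref{two}) applies. Put
$\bar X:=X_n-ch$, with $c$ chosen to make $\bar X$ uncorrelated with $h$.
This polynomial has the required degree and range. Subtracting $ch$
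changes neither $[X_n,h]$ nor $d_{X_n}$. As $\omega\le2$, the second ratio
in (\ref{thesis}) is at most
$$
12\,C_1\,2^{-n}\le24\,C_1\,2^{-\sqrt{c_0/\eps}}
\le\exp\left(-\tfrac12\sqrt{c_0/\eps}\right)
$$
for $\eps^*$ small enough, because $\log2>1/2$. This gives (\ref{thesis})
with $\kappa:=4/c_0$.

\section{Construction of the invariant}\label{s:construction}

Write a polynomial $f$ in the variables $z_i:=q_i+\mathrm ip_i$ and
$\bar z_i$, and let $\|f\|_*$ be the sum of the moduli of its coefficients.
Then $\|fg\|_*\le\|f\|_*\|g\|_*$ and $\|q_i\|_*=\|p_i\|_*=1$.

\begin{lemma}\label{l:construction}
There are real polynomials $Z_1,Z_2,\dots$ such that, with
$D_j:=[\,\cdot\,,Z_j]$ and $X_n:=Z_1+\dots+Z_n$, the following hold.
\begin{itemize}
\item[i)] $[h,X_n]=D_nV$.
\item[ii)] $Z_j$ has degree at most $2j+2$ and range at most $j$.
\item[iii)] If $\deg f\le2m$, with $m\ge1$ an integer, then
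$$
\|D_jf\|_*\le2^m(Kaj)^j\,\|f\|_*\ ,\qquad K:=48\pi\ .
$$
\item[iv)] $\displaystyle
Z_1=\frac a2\sum_{i=1}^{N-1}(p_ip_{i+1}+q_iq_{i+1})
+\frac{3b}{32}\sum_{i=1}^N(p_i^2+q_i^2)^2$.
\end{itemize}
\end{lemma}

\head{Proof.} \emph{The flow.} Let $L_0:=[\,\cdot\,,h_0]$ and
$L_1:=[\,\cdot\,,V]$. The unperturbed evolution $R_t:=e^{tL_0}$ is the
substitution $z_i\mapsto e^{-\mathrm it}z_i$. It preserves degrees and the
norm $\|\cdot\|_*$, and $R_{2\pi}=1$. The operator
$L_1=-\sum_i(\partial_{q_i}V)\,\partial_{p_i}$ raises the degree by at most
two. We have $\|\partial_{q_i}V\|_*\le2a+b\le3a$. Moreover
$\partial_{p_i}=\mathrm i(\partial_{z_i}-\partial_{\bar z_i})$ gives
$\sum_i\|\partial_{p_i}f\|_*\le(\deg f)\|f\|_*$. Hence
\begin{equation}\label{L1}
\|L_1f\|_*\le6am\,\|f\|_*\qquad\mbox{if }\deg f\le2m\ .
\end{equation}

On formal power series in $\lambda$ with polynomial coefficients, consider
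the group
$$
U(t):=e^{t(L_0+\lambda L_1)}=\sum_{j\ge0}\lambda^jU_j(t)\ .
$$
Modulo any power of $\lambda$ this is an ordinary matrix exponential, since
the series $\sum_j\lambda^jf_j$ with $\deg f_j\le d+2j$ then form a finite
dimensional invariant space for each $d$. The generator is the bracket with
$h_0+\lambda V$. It is a derivation of both the product and the bracket,
and it annihilates $h_0+\lambda V$. Therefore $U=U(t)$ satisfies
\begin{equation}\label{auto}
U(fg)=Uf\,Ug\ ,\quad U[f,g]=[Uf,Ug]\ ,\quad
U(h_0+\lambda V)=h_0+\lambda V\ .
\end{equation}
Duhamel's formula reads
\begin{equation}\label{duhamel}
U_0(t)=R_t\ ,\qquad U_j(t)=\int_0^tR_{t-s}L_1U_{j-1}(s)\,\dif s\ .
\end{equation}
By (\ref{L1}) and induction on $j$, for $t\ge0$ and $\deg f\le2m$,
\begin{equation}\label{Uj}
\|U_j(t)f\|_*\le\binom{m+j-1}{j}(6at)^j\|f\|_*
\le2^m(12at)^j\|f\|_*\ .
\end{equation}

\emph{The logarithm.} Put $W:=U(2\pi)$. Since $R_{2\pi}=1$, the operator
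$W-1$ is divisible by $\lambda$. For integers $k\ge0$ we have
$$
U(2\pi k)=W^k=\sum_{l\ge0}\binom kl(W-1)^l\ ,
$$
and only the terms with $l\le j$ contribute to the order $\lambda^j$. So
there is an operator-valued polynomial $P_j$, of degree at most $j$, with
$U_j(2\pi k)=P_j(k)$ at these integers. Here $P_0=1$, and $P_j(0)=0$ for
$j\ge1$. We define $D_j:=P_j'(0)/2\pi$; in other words,
$\sum_j\lambda^jD_j=(2\pi)^{-1}\log W$. Then $D_0=0$, and Lagrange
interpolation at $k=0,\dots,j$ gives
\begin{equation}\label{Dj}
D_j=\frac1{2\pi}\sum_{k=1}^j\frac{(-1)^{k-1}}k\binom jk\,U_j(2\pi k)\ .
\end{equation}
The moduli of the coefficients in (\ref{Dj}) add up to at most $2^j$, so
(\ref{Uj}) yields the bound in iii).

Now take $t=2\pi k$ in (\ref{auto}). At each order in $\lambda$ we obtain
identities between polynomials in $k$. They hold at all integers $k\ge0$,
hence identically. Differentiating them at $k=0$ gives, for $j\ge1$,
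\begin{gather}
D_j(fg)=(D_jf)\,g+f\,D_jg\ ,\qquad
D_j[f,g]=[D_jf,g]+[f,D_jg]\ ,\label{der}\\
D_jh_0=-D_{j-1}V\ .\label{cons}
\end{gather}
The first identity in (\ref{der}) says that $D_j$ is a polynomial vector
field, which is real by (\ref{duhamel}) and (\ref{Dj}). The second, applied
to pairs of coordinates, says that the form
$\sum_i(D_jq_i\,\dif p_i-D_jp_i\,\dif q_i)$ is closed. Let $Z_j$ be its
primitive vanishing at the origin. Then
\begin{equation}\label{grad}
\partial_{p_i}Z_j=D_jq_i\ ,\qquad\partial_{q_i}Z_j=-D_jp_i\ ,
\end{equation}
that is, $D_j=[\,\cdot\,,Z_j]$.

\emph{The remaining properties.} By (\ref{cons}),
$[h,X_n]=\sum_{j=1}^n(D_jV-D_{j-1}V)=D_nV$, which is i). Each factor $L_1$
in (\ref{duhamel}) adds at most two to the degree and brings in only
nearest neighbours, while $R_t$ does neither. The derivatives (\ref{grad})
thus have degree at most $2j+1$ and involve only sites within distance $j$
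of $i$, which proves ii). Finally,
$$
D_1f=\frac1{2\pi}\int_0^{2\pi}R_{-s}[R_sf,V]\,\dif s
=\Big[f,\frac1{2\pi}\int_0^{2\pi}R_{-s}V\,\dif s\Big]\ .
$$
So $Z_1$ is the average of $V$ over the rotations, which is iv).
\QED

\section{Estimate of the time derivative}\label{s:derivative}

This section proves the first half of (\ref{two}). We fix
$c_0:=2^{-7}/(12K)$.

\begin{lemma}\label{l:derivative}
There is an absolute constant $C_1$ such that
$\|[X_n,h]\|\le C_1a\sqrt N\,2^{-n}$ whenever $an^2\le c_0$.
\end{lemma}

The proof needs a bound on the mean of a polynomial, which we give first.

\subsection{Moments of the Gibbs measure}

\begin{lemma}\label{l:moments}
If $\deg f\le2m$, with $m\ge1$ an integer, then
$|\langle f\rangle|\le(3m)^m\|f\|_*$.
\end{lemma}

\head{Proof.} Let $M_m:=\max_i\langle q_i^{2m}\rangle$, and let $i$ be a
site where the maximum is attained. Put $q_0=q_{N+1}=0$. Integration by
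parts in $q_i$ gives
\begin{align*}
(2m-1)\langle q_i^{2m-2}\rangle
&=\langle q_i^{2m-1}\partial_{q_i}h\rangle\\
&=M_m+a\langle q_i^{2m-1}(q_{i-1}+q_{i+1})\rangle
+b\langle q_i^{2m+2}\rangle\ \ge\ (1-2a)M_m\ ,
\end{align*}
where the last step is H\"older's inequality. As $a\le1/4$, we get
$M_m\le2(2m-1)M_{m-1}$, and so $M_m\le2^m(2m-1)!!\le(2m)^m$. For the
momenta, $\langle p_i^{2m}\rangle=(2m-1)!!\le m^m$. The triangle inequality
in $L^m(\mu)$, applied to $|z_i|^2=q_i^2+p_i^2$, now gives
$\langle|z_i|^{2m}\rangle\le(3m)^m$ at every site. By H\"older's inequality
again, the mean of any monomial in $z,\bar z$ of degree at most $2m$ has
modulus at most $(3m)^m$.
\QED

\subsection{Estimate of $\|[X_n,h]\|$}

\head{Proof of Lemma~\ref{l:derivative}.} For polynomials $f$ and $g$,
moving the derivatives off $f$ in $\int[f,g]\,e^{-h}$ gives the KMS
identity
$$
\langle[f,g]\rangle=\langle f\,[h,g]\rangle\ .
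$$
Take $g=X_n$ and $f=[h,X_n]=D_nV$. Then
\begin{equation}\label{key}
\|[X_n,h]\|^2=\langle[D_nV,X_n]\rangle
=\sum_{j=1}^n\langle D_jD_nV\rangle\ .
\end{equation}
We have $\|V\|_*\le2aN$, and this is the only place where $N$ enters the
bound. Apply Lemma~\ref{l:construction}\,iii) to $V$ with $m=2$, and then
to $D_nV$ with $m=n+2$. For $j\le n$ we obtain
$$
\|D_jD_nV\|_*\le2^{n+5}\,aN\,(Kan)^{n+j}\ .
$$
The polynomial $D_jD_nV$ has degree at most $2(n+j+2)$, and
$3(n+j+2)\le12n$. With $\theta:=12Kan^2\le2^{-7}$, Lemma~\ref{l:moments}
therefore gives
$$
|\langle D_jD_nV\rangle|\le2^{n+5}\,aN\,(12n)^2\,\theta^{\,n+j}\ .
$$
Insert this in (\ref{key}), and use
$\sum_{j\ge1}\theta^j\le2\theta=24Kan^2$ and $n^4\le2^{4n}$:
$$
\|[X_n,h]\|^2\le2^6\,12^3K\,a^2N\,n^4\,(2\theta)^n
\le2^6\,12^3K\,a^2N\,2^{-2n}\ .
$$
\QED

\section{Estimate of the variance}\label{s:variance}

We now prove the second half of (\ref{two}), which bounds from below the
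variance of $X_n-g(h)$ for every function $g$.

\begin{lemma}\label{l:variance}
There is an absolute constant $a^*>0$ such that $d_{X_n}\ge a\sqrt N/6$
whenever $N\ge2$, $a\le a^*$ and $an^2\le c_0$.
\end{lemma}

\head{Proof.} Let $F:=\sum_{i=1}^{N-1}p_ip_{i+1}$. Its terms are
orthonormal, so $\|F\|=\sqrt{N-1}$. Each of them is orthogonal to every
$g(h)\in L^2(\mu)$, because the reflection $p_i\mapsto-p_i$ preserves $h$
and $\mu$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{test}
d_{X_n}\ge\frac{\langle X_nF\rangle}{\sqrt{N-1}}\ .
\end{equation}
Integration by parts in $p_i$ gives
$$
\langle Z_j\,p_ip_{i+1}\rangle=\langle p_{i+1}\partial_{p_i}Z_j\rangle
=\langle p_{i+1}D_jq_i\rangle\ .
$$
For $j=1$ this equals $a/2$, by Lemma~\ref{l:construction}\,iv). For
$2\le j\le n$, the polynomial $p_{i+1}D_jq_i$ has degree at most $2j+2$,
and $\|p_{i+1}D_jq_i\|_*\le2(Kaj)^j$ by Lemma~\ref{l:construction}\,iii).
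Since $3(j+1)\le6j$ and $6Kaj^2\le1/2$, Lemma~\ref{l:moments} gives
$$
|\langle p_{i+1}D_jq_i\rangle|\le12j\,(6Kaj^2)^j
\le12\,(6K)^2\,a^2\,j^5\,2^{2-j}\ .
$$
The sum of these bounds over $j\ge2$ is $C_2a^2$, with $C_2$ an absolute
constant. If $a\le a^*:=1/(4C_2)$, it follows that
$\langle X_n\,p_ip_{i+1}\rangle\ge a/4$ for $i=1,\dots,N-1$. By
(\ref{test}), $d_{X_n}\ge a\sqrt{N-1}/4\ge a\sqrt N/6$.
\QED

The proof of Theorem~\ref{main} is now complete.

\section{Consequences for the relaxation time}\label{s:relax}

Corollary~\ref{cor} is deduced from Theorem~\ref{main} as in \cite{Car,CM}.
In the original variables one has
$\bar X_t-\bar X=\int_0^t[\bar X,H]_s\,\dif s$. Since the flow preserves
$\mu$,
$$
\|\bar X_t-\bar X\|\le|t|\,\|[\bar X,H]\|
\le\sigma_{\bar X}\,|t|/\bar t\ .
$$
The first assertion is then Chebyshev's inequality. The second follows from
$\langle\bar X_t\bar X\rangle-\langle\bar X\rangle^2
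=\sigma_{\bar X}^2-\frac12\|\bar X_t-\bar X\|^2$. In particular, the
normalized autocorrelation of $\bar X$ cannot fall to a level $\ell<1$
before the time $\sqrt{2(1-\ell)}\;\bar t$.

\section{Conclusions}\label{s:conclusions}

Two formulas carry the proof: (\ref{Dj}), which takes the place of the
normal form recursion, and (\ref{key}), which together with the test
(\ref{test}) makes the study of spatial correlations unnecessary. The
exponent $1/2$ reflects two factors of size $n^n$ at order $n$, one coming
from the expansion and one from the moments of $\mu$. We do not claim that
it is optimal.

Apart from the description of the range, the geometry of the chain was used
only through the facts that each site has a bounded number of neighbours
and that the number of bonds is comparable with $N$. On the other hand, the
periodicity of the unperturbed flow is essential, so the method says
nothing about problems with small denominators. Our bound, like that of
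\cite{CM}, does not tend to zero as $\beta\to\infty$ at fixed coupling; for
that regime we refer to \cite{GPP}.

\begin{thebibliography}{99}

\bibitem{BCM} D.~Bambusi, A.~Carati, A.~Maiocchi, \emph{A survey on
rigorous results for the dynamics of periodic FPU chains},
arXiv:2606.07018 (2026).

\bibitem{BG93} D.~Bambusi, A.~Giorgilli, \emph{Exponential stability of
states close to resonance in infinite-dimensional Hamiltonian systems},
J.~Stat. Phys. \textbf{71} (1993), 569--606.

\bibitem{BG94} G.~Benettin, A.~Giorgilli, \emph{On the Hamiltonian
interpolation of near-to-the-identity symplectic mappings with application
to symplectic integration algorithms}, J.~Stat. Phys. \textbf{74} (1994),
1117--1143.

\bibitem{Car} A.~Carati, \emph{An averaging theorem for Hamiltonian
dynamical systems in the thermodynamic limit}, J.~Stat. Phys. \textbf{128}
(2007), 1057--1077.

\bibitem{CM} A.~Carati, A.~M.~Maiocchi, \emph{Exponentially long stability
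times for a nonlinear lattice in the thermodynamic limit}, Commun. Math.
Phys. \textbf{314} (2012), 129--161; arXiv:1011.5846.

\bibitem{GaV} G.~Gallavotti, E.~Verboven, \emph{On the classical KMS
boundary condition}, Nuovo Cimento B \textbf{28} (1975), 274--286.

\bibitem{GV18} V.~Gelfreich, A.~Vieiro, \emph{Interpolating vector fields
for near identity maps and averaging}, Nonlinearity \textbf{31} (2018),
4263--4289; arXiv:1711.01983.

\bibitem{GV24} V.~Gelfreich, A.~Vieiro, \emph{On exponentially accurate
approximation of a near the identity map by an autonomous flow},
arXiv:2411.03188 (2024).

\bibitem{GG} A.~Giorgilli, L.~Galgani, \emph{Formal integrals for an
autonomous Hamiltonian system near an equilibrium point}, Celestial Mech.
\textbf{17} (1978), 267--280.

\bibitem{GPP} A.~Giorgilli, S.~Paleari, T.~Penati, \emph{An extensive
adiabatic invariant for the Klein--Gordon model in the thermodynamic
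limit}, Ann. Henri Poincar\'e \textbf{16} (2015), 897--959;
arXiv:1310.2105.

\bibitem{HL} F.~Huveneers, J.~Lukkarinen, \emph{Prethermalization in a
classical phonon field: slow relaxation of the number of phonons}, Phys.
Rev. Research \textbf{2} (2020), 022034; arXiv:2002.10868.

\bibitem{KMS} T.~Kuwahara, T.~Mori, K.~Saito, \emph{Floquet--Magnus theory
and generic transient dynamics in periodically driven many-body quantum
systems}, Ann. Phys. \textbf{367} (2016), 96--124.

\bibitem{Mer} N.~D.~Mermin, \emph{Absence of ordering in certain classical
systems}, J.~Math. Phys. \textbf{8} (1967), 1061--1064.

\bibitem{Nei} A.~I.~Neishtadt, \emph{The separation of motions in systems
with rapidly rotating phase}, J.~Appl. Math. Mech. \textbf{48} (1984),
133--139.

\end{thebibliography}

\end{document}
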